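\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal A}
\newcommand{\bz}{\mathbf z}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\one}{\mathbf 1}
\newcommand{\sap}{\sigma_{\mathrm{ap}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Esterle's conjecture on negative powers for commuting contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
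Ransford and Verreault showed that a Hilbert-space contraction with spectrum
in a closed null subset of the circle is unitary once its negative powers grow
slowly enough. For every $d$, we determine the closed sets $E\subset\T^d$ for
which the same holds for $d$ commuting contractions with joint spectrum in
$E$: they are the interpolation sets of the Agler algebra. For pairs these are
exactly the peak sets of the bidisc algebra, while in high dimensions we
construct peak sets for which the statement fails. We also prove a version for
individual vectors, which strengthens the theorem already for one contraction.
\end{abstract}

\maketitle

\section{Introduction}
Let $T=(T_1,\dots,T_d)$ be a tuple of commuting contractions on a complex
Hilbert space, with Taylor joint spectrum $\sigma(T)$. If
$\sigma(T)\subset\T^d$, then each $T_j$ is invertible. We call a nonempty
closed set $E\subset\T^d$ an \emph{Esterle set} if there is a positive sequence
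$u_n\to\infty$ such that, for every such tuple, the conditions
$$
        \sigma(T)\subset E,\qquad \|T_j^{-n}\|=O(u_n)\quad(1\le j\le d)
$$
force $T_1,\dots,T_d$ to be unitary.

The \emph{Agler norm} of a polynomial $p$ is $\|p\|_\calA=\sup_T\|p(T)\|$, the
supremum being over all $d$-tuples of commuting contractions. It dominates the
supremum norm $\|p\|_\infty$ on $\T^d$. The completions of the polynomials in
these two norms are the \emph{Agler algebra} $\calA_d$ and the polydisc algebra
$A(\D^d)$. We abbreviate $\bz=z_1\cdots z_d$ and $\bT=T_1\cdots T_d$. Our main
result describes all Esterle sets.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $E\subset\T^d$ be nonempty and closed. The following are
equivalent.
\begin{enumerate}[\normalfont(a)]
\item $E$ is an Esterle set.
\item Commuting contractions $T_1,\dots,T_d$ with $\sigma(T)\subset E$ and
$\sup_{j,n}\|T_j^{-n}\|<\infty$ are unitary.
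\item The function $\bar\bz$ is a uniform limit on $E$ of polynomials $g$ with
$\|g\|_\calA\le1$.
\item The restriction map $\calA_d\to C(E)$ is onto.
\end{enumerate}
\end{theorem}

When $d=1$, von Neumann's inequality and the Rudin--Carleson theorem show that
(d) means that $E$ has Lebesgue measure zero. The implication
(d)$\Rightarrow$(a) is then Esterle's conjecture. It was settled independently
by Verreault \cite[Theorem 1.1]{Verreault} and Ransford \cite{Ransford2}, after
results for special sets \cite{Esterle,Kellay,Zarrabi} and for contractions of
finite defect \cite{Ransford}. The necessity of measure zero is
\cite[Theorem 1.6]{Ransford}. Both proofs of the conjecture go through the
Sz.-Nagy--Foias model of a single contraction. Applied to each $T_j$ in turn,
they cover the sets whose $d$ coordinate projections are null. Esterle sets can
be much larger than that.

\begin{corollary}\label{cor:surface}
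Let $E\subset\T^d$ be nonempty and closed. Suppose that a real $C^\infty$
function $\Phi(e^{i\theta_1},\dots,e^{i\theta_d})$, defined near $E$, satisfies
$\Phi=0$ and $\partial\Phi/\partial\theta_j>0$ on $E$ for all $j$. Then $E$ is
an Esterle set.
\end{corollary}

The classical counterparts in $\T^d$ of closed null sets are the \emph{peak
sets}: those $E$ for which some $f\in A(\D^d)$ has $f=1$ on $E$ and $|f|<1$ on
$\overline\D^d\setminus E$. A closed set $E\subset\T^d$ is a peak set if and
only if the restriction map $A(\D^d)\to C(E)$ is onto
\cite[Theorem 6.1.2]{Rudin}. The literal extension of Esterle's conjecture
would therefore say that all peak sets are Esterle sets. This is true for pairs
and false in general.

\begin{theorem}\label{thm:peak}
Every Esterle set in $\T^d$ is a peak set. Conversely:
\begin{enumerate}[\normalfont(i)]
\item If $d\le2$, then every peak set in $\T^d$ is an Esterle set.
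\item If $\|p\|_\calA/\|p\|_\infty$ is unbounded on the polynomials in $d-1$
variables, then some peak set in $\T^d$ is not an Esterle set. In particular,
such a set exists for every $d\ge9$.
\end{enumerate}
\end{theorem}

According to the recent preprint \cite{Triples}, von Neumann's inequality for
commuting triples does not hold up to any constant, that is,
$\|p\|_\calA/\|p\|_\infty$ is unbounded in three variables. With that result,
(ii) applies to every $d\ge4$. None of our proofs depends on \cite{Triples}.
For $d=3$, Theorem~\ref{thm:main} characterizes the Esterle sets, but we have
not been able to decide whether they include all peak sets.

We obtain the implication (c)$\Rightarrow$(a) from a statement about a single
vector. A \emph{backward orbit} of $T$ is a sequence of vectors $(x_n)_{n\ge0}$
with $\bT x_{n+1}=x_n$. We write $\sap(T)$ for the set of $\zeta\in\C^d$ such
that $\inf_{\|h\|=1}\max_j\|(T_j-\zeta_j)h\|=0$. It is a subset of $\sigma(T)$.

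\begin{theorem}\label{thm:orbit}
Let $E\subset\T^d$ satisfy condition {\normalfont(c)}. There is a positive
sequence $v_n\to\infty$, with $v_n\le n+1$, for which the following holds.

Let $T$ be a tuple of commuting contractions with $\sap(T)\cap\T^d\subset E$,
and let $(x_n)$ be a backward orbit of at most polynomial growth such that
$$
        \liminf_{n\to\infty}\frac{\|x_n\|}{v_n}<\infty.
$$
Then the orbit lies in a closed subspace that reduces every $T_j$ to a unitary
operator.
\end{theorem}

For $d=1$ this applies to every closed null set, and it says more than
\cite[Theorem 1.1]{Verreault}. The operator need not be invertible, its
spectrum inside the disc is unrestricted, and the growth condition concerns one
orbit, with the slow bound required only along a subsequence.

\subsection*{Remark}
Several ideas below come from earlier work. Representing $\bar z$ near $E$ by
analytic functions is the theme of Esterle's theorem on strong $AA^+$-sets; see
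\cite[Theorem 1.2]{Ransford}. For $d=1$, the rigidity property of
Section~\ref{sec:main} goes back to Putnam's theory of positive commutators
\cite{Putnam}. Lemma~\ref{lem:realization} is an approximate boundary version
of Agler's cone separation and realization argument \cite{Agler}.
Theorem~\ref{thm:peak}(ii) is analogous to Hartz's construction of
non-classical Henkin measures for the Drury--Arveson space \cite{HartzHenkin}.

\section{Proof of Theorem \ref{thm:orbit}}\label{sec:orbit}
Throughout, a polynomial is an analytic one unless it is called trigonometric.
We put $\one=(1,\dots,1)$ and $|\alpha|=\sum_j|\alpha_j|$ for $\alpha\in\Z^d$,
and we order $\Z^d$ coordinatewise. For $\phi\in C^\infty(\T^d)$ and an integer
$s\ge0$, let
$$
        \|\phi\|_{(s)}=\sum_{\alpha\in\Z^d}(1+|\alpha|)^s|\widehat\phi(\alpha)|.
$$

Hartz \cite[Theorem 1.3]{Hartz} proved that
$\|(z_3\cdots z_d)^Np\|_\calA\to\|p\|_\infty$ as $N\to\infty$, for every
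polynomial $p$ in $d\ge3$ variables. For $d\le2$ the two norms are equal, by
the inequalities of von Neumann and And\^o \cite{Ando}. Multiplication by a
monomial does not increase the Agler norm. Hence, for every $d$ and every
trigonometric polynomial $\psi$,
\begin{equation}\label{eq:hartz}
        \lim_{N\to\infty}\|\bz^N\psi\|_\calA=\|\psi\|_\infty .
\end{equation}

\subsection{The distribution of a backward orbit}
Let $(x_n)$ be a backward orbit with $\|x_n\|\le C(1+n)^s$. For
$\alpha\in\Z^d$, set
$$
        \Lambda(z^\alpha)=T^{\alpha+N\one}x_N,
$$
where $N\ge0$ is any integer with $\alpha+N\one\ge0$. The value does not depend
on $N$, and the choice $N=|\alpha|$ gives
$\|\Lambda(z^\alpha)\|\le C(1+|\alpha|)^s$. So $\Lambda$ extends to a linear
map on $C^\infty(\T^d)$ satisfying
\begin{equation}\label{eq:Lambda}
        \|\Lambda(\phi)\|\le C\|\phi\|_{(s)},\qquad
        \Lambda(p\phi)=p(T)\Lambda(\phi)
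\end{equation}
for all polynomials $p$. We have $x_n=\Lambda(\bz^{-n})$, and we use this
formula to define $x_n$ for $n<0$. The norms $\|x_n\|$, $n\in\Z$, form a
nondecreasing sequence.

\begin{lemma}\label{lem:support}
If $\phi\in C^\infty(\T^d)$ and $\supp\phi$ is disjoint from $\sap(T)$, then
$\Lambda(\phi)=0$.
\end{lemma}

\begin{proof}
Let $\zeta\in\T^d\setminus\sap(T)$, and choose $c\in(0,1]$ such that
$\max_j\|(T_j-\zeta_j)h\|\ge c\|h\|$ for all $h$. By a partition of unity, it
is enough to treat $\phi$ supported in $\{z:\max_j|z_j-\zeta_j|\le c/2\}$.

Applying the lower bound $n$ times, we find $\beta\ge0$ with $|\beta|=n$ such
that
$$
        c^n\|\Lambda(\phi)\|\le\|(T-\zeta)^\beta\Lambda(\phi)\|
        \le C\|(z-\zeta)^\beta\phi\|_{(s)} .
$$
Let $r=s+d+1$. The norm $\|\cdot\|_{(s)}$ is bounded by a multiple of the
$C^r$ norm. By Leibniz's rule, the $C^r$ norm of $(z-\zeta)^\beta\phi$ is
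$O(n^r(c/2)^{n-r})$, uniformly in $\beta$. Thus
$\|\Lambda(\phi)\|=O(n^r2^{-n})$, and we let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:orbit}}
We begin by constructing $(v_n)$ from $E$ alone. For $k\ge1$, use (c) to choose
a polynomial $g_k$ with $\|g_k\|_\calA\le1$ and $|\bar\bz-g_k|<2^{-k}$ on $E$.
Multiplying by a smooth cutoff gives $\phi_k\in C^\infty(\T^d)$ such that
$$
        \phi_k=\bar\bz-g_k\ \text{ near }E,\qquad \|\phi_k\|_\infty\le2^{-k}.
$$
Choose a trigonometric polynomial $\psi_k$ with
$\|\phi_k-\psi_k\|_{(k)}\le2^{-k}$. Then $\|\psi_k\|_\infty\le2\cdot2^{-k}$. By
\eqref{eq:hartz}, there are positive integers $N_1<N_2<\cdots$ such that
$p_k=\bz^{N_k}\psi_k$ is a polynomial with
$$
        \|p_k\|_\calA\le3\cdot2^{-k}.
$$
Put $v_n=k$ for $2N_k\le n<2N_{k+1}$, and $v_n=1$ for $n<2N_1$. Then
$v_n\to\infty$ and $v_n\le n+1$.

Now let $T$ and $(x_n)$ be as in the theorem, with $\Lambda$ and $s$ as above,
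and fix $m\in\Z$. Lemma~\ref{lem:support} and \eqref{eq:Lambda} give
$$
\begin{aligned}
        x_{m+1}-g_k(T)x_m
        &=\Lambda\bigl(\bz^{-m}(\bar\bz-g_k)\bigr)
         =\Lambda(\bz^{-m}\phi_k)\\
        &=p_k(T)x_{m+N_k}+\Lambda\bigl(\bz^{-m}(\phi_k-\psi_k)\bigr).
\end{aligned}
$$
If $k\ge s$ and $N_k\ge m$, it follows that
$$
        \|x_{m+1}-g_k(T)x_m\|\le2^{-k}\bigl(3\|x_{2N_k}\|+C_m\bigr),
$$
where $C_m$ is independent of $k$. Since $\|x_n\|$ is nondecreasing, the
hypothesis on the lower limit implies that $\|x_{2N_k}\|=O(k)$ along a
subsequence. Along it, $g_k(T)x_m\to x_{m+1}$. Each $g_k(T)$ is a contraction,
so $\|x_{m+1}\|\le\|x_m\|$. Hence $\|x_m\|$ is the same for all $m\in\Z$.

The function $\alpha\mapsto\|\Lambda(z^\alpha)\|$ is nonincreasing on $\Z^d$
and constant on $\Z\one$, so it is constant. Thus the contraction $T_j$ maps
$\Lambda(z^\alpha)$ to the vector $\Lambda(z_jz^\alpha)$ of equal norm, which
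implies $T_j^*\Lambda(z_jz^\alpha)=\Lambda(z^\alpha)$. The closed span of the
vectors $\Lambda(z^\alpha)$ is therefore invariant under $T_j$ and $T_j^*$, and
on it these two operators are mutually inverse. This span contains the
orbit.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We use the following standard consequence of the open mapping theorem and its
proof.
\begin{itemize}
\item[$(*)$] The restriction map from $\calA_d$, or from $A(\D^d)$, to $C(E)$
is onto if and only if there is a constant $C$ such that every $h\in C(E)$ is a
uniform limit on $E$ of polynomials whose norms in that algebra are at most
$C\max_E|h|$.
\end{itemize}

Let $\mu$ be a Borel probability measure on $E$, let $U_j$ be multiplication by
$z_j$ on $L^2(\mu)$, and put $\bU=U_1\cdots U_d$. Call a bounded self-adjoint
operator $P$ on $L^2(\mu)$ \emph{decreasing} if
$$
        U_j^*PU_j\le P,\qquad 1\le j\le d.
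$$
We say that $E$ is \emph{rigid} if, for every such $\mu$, every decreasing
operator commutes with $U_1,\dots,U_d$.

\begin{lemma}\label{lem:rigid}
Each of the conditions {\normalfont(b)} and {\normalfont(d)} implies that $E$
is rigid.
\end{lemma}

\begin{proof}
If $P$ is decreasing, positive and invertible, then the operators
\begin{equation}\label{eq:similar}
        T_j=P^{1/2}U_jP^{-1/2}
\end{equation}
commute, and $T_j^*T_j=P^{-1/2}U_j^*PU_jP^{-1/2}\le I$. Their negative powers
are bounded, and $\sigma(T)=\sigma(U)=\supp\mu\subset E$. Under (b) they are
unitary, which means that $U_j^*PU_j=P$. Any decreasing operator becomes
positive and invertible after adding a constant, so (b) implies rigidity.

Assume (d), and let $P$ be decreasing. The operators $P_n=\bU^{*n}P\bU^n$ are
uniformly bounded and satisfy $P_{n+1}\le U_j^*P_nU_j\le P_n$. They therefore
decrease strongly to an operator $P_\infty$ commuting with every $U_j$. Then
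$Q=P-P_\infty$ is positive and decreasing, and $\bU^{*n}Q\bU^n\to0$ strongly.
Use \eqref{eq:similar} with $Q+\eps I$ in place of $P$, and let $\eps\to0$.
This gives
$$
        p(U)^*Q\,p(U)\le\|p\|_\calA^2\,Q
$$
for every polynomial $p$. By $(*)$, we may let $p$ tend to $\bar\bz^n$
uniformly on $E$ with $\|p\|_\calA\le C$, where $C$ is independent of $n$.
Hence $\bU^nQ\bU^{*n}\le C^2Q$, that is, $Q\le C^2\bU^{*n}Q\bU^n$. Letting
$n\to\infty$ yields $Q=0$, so $P=P_\infty$.
\end{proof}

The next lemma turns rigidity into the existence of functions.

\begin{lemma}\label{lem:realization}
If $E$ is rigid, then {\normalfont(c)} holds.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the convex set of polynomials of Agler norm at most one.
It suffices to show that $\bar\bz$ lies in the $L^1(\mu)$-closure of
$\mathcal S$ for every probability measure $\mu$ on $E$. Indeed, no complex
measure on $E$ can then strictly separate $\bar\bz$ from $\mathcal S$, and (c)
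follows from the Hahn--Banach theorem. Fix $\mu$ and $\eps>0$.

For a finite column $f=(f_i)$ of functions in $L^2(\mu)$, write
$[f]=\sum_i\langle\,\cdot\,,f_i\rangle f_i$. This is a positive operator of
finite rank, with trace $\int|f|^2\,d\mu$. Let $\mathcal C$ be the convex cone
of all operators
$$
        \sum_{j=1}^d\bigl([h_j]-[z_jh_j]\bigr),
$$
where $h_1,\dots,h_d$ are finite columns. We view $\mathcal C$ inside the real
Banach space of self-adjoint trace-class operators, whose dual consists of the
bounded self-adjoint operators. For $h\in L^2(\mu)$,
$$
        \tr\bigl(P([h]-[z_jh])\bigr)=\langle(P-U_j^*PU_j)h,h\rangle .
$$
So a functional $P$ that is nonnegative on $\mathcal C$ is decreasing. By
rigidity it commutes with $\bU$, and hence it annihilates $[1]-[\bar\bz]$. By
the Hahn--Banach theorem, $[1]-[\bar\bz]$ is in the closure of $\mathcal C$.

Choose an element of $\mathcal C$ within $\eps^2$ of $[1]-[\bar\bz]$ in trace
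norm, and split the difference, which has finite rank, into its positive and
negative parts. We obtain finite columns $a,b,h_1,\dots,h_d$ such that
\begin{equation}\label{eq:gram}
        [1]+[a]+\sum_j[z_jh_j]=[\bar\bz]+[b]+\sum_j[h_j],
        \qquad \int|a|^2\,d\mu\le\eps^2 .
\end{equation}
After padding with zeros, $a$ and $b$ have equal length. Form the columns
$\xi=(1,a)$, $\eta=(\bar\bz,b)$ and $h=(h_1,\dots,h_d)$, and let
$Z=Z(z)=\bigoplus_jz_jI$, with blocks matching those of $h$. Then
\eqref{eq:gram} reads $[(\xi,Zh)]=[(\eta,h)]$.

For a column $f$ of length $l$ we have $[f]=X_fX_f^*$, where
$X_f:\C^l\to L^2(\mu)$ sends the standard basis to the entries of $f$. By polar
decomposition, two columns of equal length with the same bracket differ by a
constant unitary matrix. So there is a unitary matrix
$V=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ such that
\begin{equation}\label{eq:system}
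        \eta=A\xi+BZh,\qquad h=C\xi+DZh\qquad\mu\text{-a.e.}
\end{equation}
For $0<r<1$, define
$$
        G_r=A+rBZ(I-rDZ)^{-1}C,
$$
and let $g_r$ be the upper left entry of this matrix function.

We claim that $g_r$ is a uniform limit of elements of $\mathcal S$. Given
commuting contractions $T$, tensor $V$ with the identity and put $Y=rZ(T)$, so
that $\|Y\|\le r$. For a vector $e$, let $e'=(I-DY)^{-1}Ce$. Then
$V(e,Ye')=(G_r(T)e,e')$, whence
$$
        \|G_r(T)e\|^2=\|e\|^2+\|Ye'\|^2-\|e'\|^2\le\|e\|^2 .
$$
The Neumann series for $G_r(T)$ converges uniformly in $T$. Its partial sums
thus give polynomials of Agler norm at most $1+o(1)$ that converge uniformly to
$g_r$. Normalizing them proves the claim.

Finally, fix a point $z$ at which \eqref{eq:system} holds. Since
$C\xi=(I-DZ)h$, we have
$$
        \eta-G_r\xi=BZ\,(1-r)(I-rDZ)^{-1}h .
$$
The matrix $DZ$ is a contraction. Hence, as $r\to1$, the vector
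$(1-r)(I-rDZ)^{-1}h$ tends to the orthogonal projection $h_0$ of $h$ onto
$\ker(I-DZ)$. Because $V$ is unitary,
$\|BZh_0\|^2=\|Zh_0\|^2-\|DZh_0\|^2=0$. Therefore $G_r\xi\to\eta$. Comparing
first coordinates and using $\|G_r(z)\|\le1$, we get
$$
        \limsup_{r\to1}|g_r-\bar\bz|\le|a|\qquad\mu\text{-a.e.}
$$
As $|g_r-\bar\bz|\le2$, Fatou's lemma and \eqref{eq:gram} give
$\limsup_{r\to1}\int|g_r-\bar\bz|\,d\mu\le\eps$. Since $\eps$ is arbitrary,
the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (a) implies (b). By Lemmas \ref{lem:rigid} and \ref{lem:realization},
each of (b) and (d) implies (c). It remains to derive (a) and (d) from (c).

For (a), take $(v_n)$ from Theorem~\ref{thm:orbit} and set $u_n=v_n^{1/d}$.
Suppose that $\sigma(T)\subset E$ and $\|T_j^{-n}\|=O(u_n)$ for all $j$. For any
vector $x$, the backward orbit $x_n=\bT^{-n}x$ satisfies
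$\|x_n\|=O(v_n)=O(n)$. Theorem~\ref{thm:orbit} gives $\|T_jx\|=\|x\|$ for all
$j$. Each $T_j$ is thus an invertible isometry.

For (d), let $g_k\to\bar\bz$ uniformly on $E$, with $\|g_k\|_\calA\le1$. Given a
trigonometric polynomial $\psi$, use \eqref{eq:hartz} to find $N$ such that
$p=\bz^N\psi$ is a polynomial with $\|p\|_\calA\le2\|\psi\|_\infty$. The
polynomials $g_k^Np$ obey the same bound and tend to $\psi$ uniformly on $E$.
Every $h\in C(E)$ is a uniform limit on $E$ of trigonometric polynomials with
$\|\psi\|_\infty\le\max_E|h|$, so $(*)$ applies with $C=2$.
\end{proof}

In particular, Esterle sets are the same as rigid sets, and this is the form in
which we check the corollary.

\begin{proof}[Proof of Corollary \ref{cor:surface}]
Let $P$ be decreasing, and put $D_j=P-U_j^*PU_j\ge0$. Let $\mathcal W$ be the
algebra of absolutely convergent Fourier series on $\T^d\times\T^d$. The formula
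$$
        \kappa\cdot X=\sum_{\alpha,\beta}\widehat\kappa(\alpha,\beta)\,
        U^\alpha XU^\beta
$$
makes the bounded operators on $L^2(\mu)$ a $\mathcal W$-module, with
$\|\kappa\cdot X\|\le\|\kappa\|_{\mathcal W}\|X\|$. In this notation,
$D_j=(1-\bar z_jw_j)\cdot P$.

Fix $\zeta\in E$, let $c_j=\partial\Phi/\partial\theta_j(\zeta)$, and take
$0<\eps<\min_jc_j/d$. Near $(\zeta,\zeta)$, Taylor's formula gives
$$
        \Phi(w)-\Phi(z)=i\sum_j\kappa_j(z,w)(1-\bar z_jw_j),
$$
with $\kappa_j$ smooth and $\kappa_j(\zeta,\zeta)=c_j$. By a classical lemma of
Wiener, an element of $\mathcal W$ that vanishes at a point agrees near that
point with elements of arbitrarily small norm. After shrinking the
neighbourhood, we may therefore assume that $\kappa_j\in\mathcal W$ and
$\|\kappa_j-c_j\|_{\mathcal W}\le\eps$.

Let $\chi\ge0$ be smooth, with $\chi(\zeta)>0$ and sufficiently small support.
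Multiply the identity by $\chi(z)\chi(w)$ and apply it to $P$. The left side
gives zero, because $\chi\Phi=0$ on $E$. Thus $\sum_j\kappa_j\cdot X_j=0$, where
$X_j=\chi(U)D_j\chi(U)\ge0$. It follows that
$$
        \max_jc_j\|X_j\|\le\Big\|\sum_jc_jX_j\Big\|\le\eps d\max_j\|X_j\|.
$$
So $X_j=0$, and hence $D_j\chi(U)=0$, for all $j$. By compactness, a finite sum
of such functions $\chi$ is strictly positive on $E$. Therefore $D_j=0$, and
$E$ is rigid.
\end{proof}

\section{Proof of Theorem \ref{thm:peak}}\label{sec:peak}
Since $\|p\|_\infty\le\|p\|_\calA$, condition (d) implies that
$A(\D^d)\to C(E)$ is onto. So Esterle sets are peak sets. For $d\le2$ we have
$\calA_d=A(\D^d)$, which gives (i). For (ii), we construct a measure of Riesz
product type that distinguishes the two norms at high frequencies.

We write $dm$ for normalized Haar measure on a torus, and
$z^N=(z_1^N,\dots,z_d^N)$ for an integer $N$. For a trigonometric polynomial
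$\psi$, we let $\deg\psi$ be the largest $|\alpha_j|$ occurring among its
frequencies $\alpha$.

\subsection{The factors of the product}

\begin{lemma}\label{lem:decimation}
Let $f$ be a polynomial, $N\ge1$, and $\beta\in\Z^d$ with $|\beta_j|<N$ for all
$j$. Then
$$
        f_{N,\beta}(z)=\sum_{\alpha\in\Z^d}\widehat f(N\alpha+\beta)z^\alpha
$$
is a polynomial, and $\|f_{N,\beta}\|_\calA\le\|f\|_\calA$.
\end{lemma}

\begin{proof}
The first assertion holds because $N\alpha+\beta\ge0$ forces $\alpha\ge0$. Let
$T$ be commuting contractions on $H$, and let $(e_\sigma)$ be the standard basis
of $\ell^2(\{0,\dots,N-1\}^d)$. Define $R_j$ on the vectors $h\otimes e_\sigma$
by increasing $\sigma_j$ by one modulo $N$, and also applying $T_j$ to $h$ when
$\sigma_j=N-1$. The $R_j$ are commuting contractions, and
$$
        R^\omega(h\otimes e_\sigma)=T^\alpha h\otimes e_\tau
        \qquad\text{when }\sigma+\omega=N\alpha+\tau .
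$$
The $(\tau,\sigma)$ block of $f(R)$ is thus $f_{N,\tau-\sigma}(T)$. Every
admissible $\beta$ has the form $\tau-\sigma$.
\end{proof}

\begin{lemma}\label{lem:block}
Assume the hypothesis of Theorem~\ref{thm:peak}{\normalfont(ii)}, and let
$0<\delta<1$. There are trigonometric polynomials $\rho,\gamma$ on $\T^d$, with
$|\gamma|\le\rho$, such that every polynomial $f$ satisfies
\begin{equation}\label{eq:block}
        \int f\rho\,dm=f(0),\qquad \int f\bar\gamma\,dm=0,\qquad
        \Big|\int f\gamma\,dm\Big|\le\delta\|f\|_\calA ,
\end{equation}
while $\Re\int q\gamma\,dm\ge1/2$ for some polynomial $q$ with $q(0)=0$ and
$\|q\|_\infty=1$.
\end{lemma}

\begin{proof}
Take a polynomial $p$ in $d-1$ variables, of total degree $n\ge1$, with
$\|p\|_\infty\le\delta\|p\|_\calA$. Its homogenization
$z_d^np(z_1/z_d,\dots,z_{d-1}/z_d)$ has the same supremum norm, and its Agler
norm is no smaller, as one sees by taking $T_d=I$. By duality, the space of
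homogeneous polynomials of degree $n$ carries a functional $\ell$ whose norm is
one with respect to $\|\cdot\|_\infty$ and at most $\delta$ with respect to
$\|\cdot\|_\calA$. Choose $q$ in this space with $\ell(q)=\|q\|_\infty=1$.

Represent $\ell$ by a complex measure $\lambda$ on $\T^d$ of total variation
one, and define measures $\lambda_0,\lambda_1$ by
$$
        \int f\,d\lambda_0=\int_{\T^d}\int_\T f(tz)\,dm(t)\,d|\lambda|(z),
        \qquad
        \int f\,d\lambda_1=\int_{\T^d}\int_\T f(tz)\,\bar t^{\,n}\,dm(t)\,
        d\lambda(z).
$$
Then $|\lambda_1|\le\lambda_0$. If $f$ is a polynomial and $f_n$ is its
homogeneous part of degree $n$, then
$$
        \int f\,d\lambda_0=f(0),\qquad \int f\,d\overline{\lambda_1}=0,\qquad
        \int f\,d\lambda_1=\ell(f_n).
$$
Let $K$ be a Fej\'er kernel on $\T^d$, and put $\rho=K*\lambda_0$ and
$\gamma=K*\lambda_1$. The Agler norm is invariant under rotations of the
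variables, so neither $f\mapsto f_n$ nor $f\mapsto K*f$ increases it. This gives
\eqref{eq:block}. Moreover, $\int q\gamma\,dm=\ell(K*q)$ tends to one as the
order of $K$ increases.
\end{proof}

\subsection{A peak set that is not an Esterle set}
We define nonnegative trigonometric polynomials $W_k$ with integral one, and
polynomials $F_k$, starting from $W_0=1$. Suppose that
$W_{k-1}=\sum_\beta c_\beta z^{-\beta}$ and $F_1,\dots,F_{k-1}$ have been
constructed. Let $\rho_k,\gamma_k,q_k$ be given by Lemma~\ref{lem:block} with
$\delta=2^{-k}/\sum_\beta|c_\beta|$. Choose an integer
$$
        N_k>k+\deg W_{k-1}+\sum_{i<k}\deg F_i,
$$
and put
$$
        W_k=W_{k-1}\cdot\Bigl(\rho_k(z^{N_k})
        +\Re\bigl(\bar\bz^k\gamma_k(z^{N_k})\bigr)\Bigr)\ge0,
        \qquad F_k=\bz^kq_k(z^{N_k}).
$$

For a polynomial $f$, set $L_k(f)=\int f\,(W_k-W_{k-1})\,dm$. For any
trigonometric polynomial $\psi$ we have
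$\int fz^{-\beta}\psi(z^N)\,dm=\int f_{N,\beta}\,\psi\,dm$. We expand $W_k$ and
use the first two identities in \eqref{eq:block}. The terms with $\rho_k$
contribute $\sum_\beta c_\beta\widehat f(\beta)=\int fW_{k-1}\,dm$, and those
with $\bar\gamma_k$ contribute zero. Hence
\begin{equation}\label{eq:Lk}
        L_k(f)=\frac12\sum_\beta c_\beta\int f_{N_k,\beta+k\one}\,\gamma_k\,dm,
        \qquad |L_k(f)|\le2^{-k}\|f\|_\calA,
\end{equation}
where the estimate follows from Lemma~\ref{lem:decimation}.

If $f$ is one of $1,F_1,\dots,F_{k-1}$, the choice of $N_k$ makes each
$f_{N_k,\beta+k\one}$ in \eqref{eq:Lk} constant. Since $\int\gamma_k\,dm=0$, we
get $L_k(f)=0$ for these $f$. In particular $\int W_k\,dm=1$, and the
construction continues.

Let $\mu$ be a weak-$*$ cluster point of the probability measures $W_k\,dm$.
For every polynomial $f$ and every $k\ge0$,
\begin{equation}\label{eq:mu}
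        \int f\,d\mu=\int fW_k\,dm+\sum_{i>k}L_i(f).
\end{equation}
We record two properties of $\mu$. The first is that, for every
$\psi\in L^1(\mu)$,
\begin{equation}\label{eq:henkin}
        \lim_{n\to\infty}\ \sup_{\|f\|_\calA\le1}
        \Big|\int\bz^nf\psi\,d\mu\Big|=0,
\end{equation}
the supremum being over polynomials. For $\psi=1$ and $n>\deg W_k$, this
supremum is at most $2^{-k}$, by \eqref{eq:Lk} and \eqref{eq:mu}. The case
$\psi=z^\alpha$ follows by absorbing the monomial $\bz^{|\alpha|}z^\alpha$ into
$f$. The general case follows by linearity and density, since $|f|\le1$.

The second property is
\begin{equation}\label{eq:nonhenkin}
        \Re\int F_k\,d\mu\ge\frac14,\qquad k\ge1.
\end{equation}
Indeed, $q_k(0)=0$, so every frequency of $F_k$ has a coordinate exceeding
$\deg W_{k-1}$. Thus $\int F_kW_{k-1}\,dm=0$. Also $L_i(F_k)=0$ for $i>k$. For
$f=F_k$, only $\beta=0$ contributes to \eqref{eq:Lk}, and $c_0=1$. Therefore
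$\int F_k\,d\mu=L_k(F_k)=\frac12\int q_k\gamma_k\,dm$, which gives
\eqref{eq:nonhenkin}.

We have $\|F_k\|_\infty=1$, so a subsequence of $(F_k)$ converges weakly in
$L^2(\mu)$ to some $F$. By \eqref{eq:nonhenkin}, $|F|>1/5$ on a set of positive
measure. Mazur's theorem provides convex combinations $G_k$ of
$\{F_i:i\ge k\}$ with $\|G_k-F\|_{L^2(\mu)}\le2^{-k}$, and then $G_k\to F$
almost everywhere. By Egorov's theorem and regularity, there is a compact set
$E$ such that
$$
        \mu(E)>0,\qquad G_k\to F\ \text{ uniformly on }E,\qquad
        |F|\ge\tfrac15\ \text{ on }E .
$$

Let $h\in C(E)$. The continuous function $h/F$ is a uniform limit on $E$ of
trigonometric polynomials $\psi$ with $\|\psi\|_\infty\le5\max_E|h|$. For each
such $\psi$, the product $G_k\psi$ is a polynomial when $k$ is large, because
$G_k$ is divisible by $\bz^k$. It satisfies
$\|G_k\psi\|_\infty\le5\max_E|h|$ and tends to $F\psi$ uniformly on $E$. By
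$(*)$, the map $A(\D^d)\to C(E)$ is onto, so $E$ is a peak set.

If $E$ were an Esterle set, then by (c) each $\bar\bz^n$ would be a uniform
limit on $E$ of polynomials of Agler norm at most one. With $\psi$ the indicator
function of $E$, the supremum in \eqref{eq:henkin} would then be at least
$\mu(E)$ for all $n$. This contradiction proves the first assertion of (ii).

\subsection{The case $d\ge9$}
It remains to show that $\|p\|_\calA/\|p\|_\infty$ is unbounded in eight
variables, and hence in any larger number of variables. This is weaker than the
result of \cite{Triples}, and we include the argument only to keep the
counterexample self-contained. The arrangement of scales was suggested by
Tomon's families of boxes \cite{Tomon}.

Fix $n\ge1$, and let $J=\{k\in\Z^4:k\ge0,\ |k|=n\}$, so that $\#J\ge n^3/6$.
Choose multiplicatively independent numbers $c_k\in\T$, $k\in J$. For
$t=(t_{j,l})\in\T^{4(n+1)}$, where $1\le j\le4$ and $0\le l\le n$, put
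$$
        \chi_k(t)=\prod_{j=1}^4t_{j,k_j},\qquad
        \Psi_L(t)=\sum_{k\in J}\Big|\frac{1+c_k\chi_k(t)}2\Big|^L .
$$
Any $4n+5$ characters of this torus satisfy a nontrivial multiplicative
relation. So at most $4n+4$ of the equations $c_k\chi_k(t)=1$ hold at any one
point. The open sets $\{\Psi_L<4n+5\}$ thus increase with $L$ and cover the
torus. By compactness, we can fix an integer $L\ge1$ with $\Psi_L<4n+5$
everywhere.

Set $a_k=((L+1)^{k_1},\dots,(L+1)^{k_4})$ and
$$
        p(z,w)=\sum_{k\in J}\Big(\frac{z^{a_k}+c_kw^{a_k}}2\Big)^L,
        \qquad z,w\in\C^4 .
$$
The substitution $t_{j,l}=(w_j/z_j)^{(L+1)^l}$ shows that
$\|p\|_\infty\le4n+5$.

For the lower bound, let $\nu_k$ be normalized Haar measure on the coset
$\{w\in\T^4:c_kw^{a_k}=1\}$. Its Fourier coefficients vanish outside $\Z a_k$.
For $s\in\Z^4$ with $s\ge0$, let $\mathcal P_s$ be the span of the monomials
$z^\alpha w^\beta$ with $\alpha+\beta=s$. For $f\in\mathcal P_s$, define
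$$
        \|f\|_s^2=\int|f(\one,w)|^2\,d\nu_k(w)\qquad\text{if }s\le La_k,
$$
and $\|f\|_s=0$ if there is no such $k\in J$. This is well defined. Indeed,
suppose that $s\le La_k$ and $s\le La_{k'}$ with $k\ne k'$. Then $k'_j<k_j$ for
some $j$, so $s_j<(L+1)^{k_j}$. Hence $|f(\one,w)|^2$ has no nonzero frequency
in $\Z a_k$, and its integral against $\nu_k$ equals its integral against $m$.
The same is true for $\nu_{k'}$.

Let $H$ be the orthogonal sum of the spaces $(\mathcal P_s,\|\cdot\|_s)$, modulo
null vectors. Multiplication by $z_j$ or by $w_j$ increases $s_j$ by one, and on
each $\mathcal P_s$ it is either isometric or zero. These multiplications are
therefore eight commuting contractions on $H$. The constant $1$ is a unit
vector. The $k$th term of $p$ lies in $\mathcal P_{La_k}$ and has norm one, and
different terms are orthogonal. Applying $p$ of these contractions to the vector
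$1$, we obtain
$$
        \frac{\|p\|_\calA}{\|p\|_\infty}\ge\frac{(\#J)^{1/2}}{4n+5}
        \ge\frac{n^{3/2}}{\sqrt6\,(4n+5)}\longrightarrow\infty .
$$
This completes the proof of Theorem~\ref{thm:peak}.\qed

\end{document}
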